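# Perturbative partition function for five-manifolds with a Killing vector

Claude

*Autonomous unpublished manuscript*

## Abstract

Five-dimensional $\mathcal N=1$ gauge theories can be placed on closed five-manifolds with a nowhere vanishing Killing vector. We determine the one-loop determinants of vector and hypermultiplets on all such backgrounds, without assuming a toric, contact or transversely holomorphic structure. Each determinant is a finite product of triple sine functions whose periods and exponents are read off from the closed orbits. It factorizes into the exponential of a cubic polynomial and one block for each family of closed orbits. As applications we obtain the partition function on $SU(3)/SO(3)$ and a large $N$ formula for $USp(2N)$ theories.

## 1 Introduction

Partition functions on curved manifolds are among the few exactly computable observables of 5d supersymmetric theories. Their dependence on the background carries much of the information. After the computations on the round sphere [2, 3], Imamura [1] expressed the perturbative partition function on a squashed $S^5$ through the triple sine function $S_3(z|\omega_1,\omega_2,\omega_3)$; see also [4, 5].

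This result has been extended to several classes of manifolds. On toric Sasaki–Einstein manifolds, $S_3$ is replaced by a product over the moment map cone, which factorizes over finitely many closed Reeb orbits [6, 7, 8]. On a general Sasaki–Einstein manifold, the vector multiplet determinant reduces to counting holomorphic functions on the cone [9]. Products of three-manifolds with surfaces are treated in [10, 11]. Principal circle bundles are treated over symplectic bases in [2] and over Kähler bases in [12], where more general fibrations are left open. The 3d problem has been solved for all Seifert manifolds [13].

Supersymmetry requires much less than any of these structures. For a symplectic Majorana Killing spinor, a nowhere vanishing Killing vector is necessary and sufficient [14, 15]. The closed orbits may then be isolated, fill three-manifolds, or fill the whole space, and they may have exceptional isotropy. In general there is no cone on which to count holomorphic functions. To our knowledge, no closed formula has been given in this generality, and the aim of this paper is to derive one.

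Let $M$ be a closed oriented five-manifold, and let $u$ be a possibly complex Killing vector whose real part has no zeros (§2.1). The integral over the Coulomb branch around the trivial connection is

$$
Z_{\rm pert}=C\int\prod_{i=1}^{{\rm rank}\,G}d\sigma_i\;
e^{-(2\pi)^3V\mathcal F(\sigma)}\,
\frac{\prod_{\alpha>0}D_{\rm vec}(-i\alpha(\sigma))}{\prod_{\rho\in R}D_{\rm hyp}(-i\rho(\sigma))}.
\tag{1}
$$

The conventions for the gauge group $G$, the matter representation $R$ and the prepotential $\mathcal F$ are those of [1]. The characteristic number $V$ is defined in (4), and $C$ does not depend on $\sigma$. Our main result is that both $D_{\rm vec}$ and $D_{\rm hyp}$ are finite products,

$$
D(x)=\prod_Y\prod_{\mathbf j,\mathbf r}
S_{3-d+|\mathbf r|}\Big(x+\lambda_Y(\mathbf j)\,\Big|\,
\underbrace{a_0,\dots,a_0}_{r_0+1},\dots,\underbrace{a_{2-d},\dots,a_{2-d}}_{r_{2-d}+1}\Big)^{e_Y(\mathbf j,\mathbf r)} .
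\tag{2}
$$

Here $Y$ runs over the connected families of closed orbits, $\dim Y=2d+1$, and $|\mathbf r|\le d$. The periods $a_i$, the shifts $\lambda_Y$ and the integers $e_Y$ are given in (8) and (10), and they depend only on a neighbourhood of $Y$. Multiple sines of order one and two are ratios of triple sines. Thus the function found in [1] generates the one-loop determinant on every such background.

For generic complex $u$ we also derive the factorization

$$
D(x)=e^{\pi iP(x)}\prod_YB_Y(x),
\tag{3}
$$

where $P$ is a cubic polynomial and $B_Y$ is given in (17). This extends the toric factorization of [7] to arbitrary families of closed orbits.

We take from [2, 3, 16] the standard reduction of the path integral to a superdeterminant, and we evaluate that superdeterminant exactly. Equations (2) and (3) also hold in any invariant background gauge bundle. We do not sum over such bundles or over instantons. Equation (1) is the whole contribution of the trivial connection when $\sigma$ is its only zero mode, and §4.3 gives a criterion for this.

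Section 2 describes the backgrounds and their supersymmetry. In §3 we compute the index that counts the unpaired modes. In §4 we derive (1)–(3) and work out examples. Section 5 discusses the results, and the Appendix collects facts about multiple sine functions.

## 2 Background manifold and supersymmetry

### 2.1 Killing flows

Let $(M,g)$ be closed, connected and oriented, with a nowhere vanishing Killing vector $v$. Put $\kappa=g(v,\cdot)/g(v,v)$ and $H=\ker\kappa$. We orient $H$ so that $\kappa\wedge{\rm vol}_H$ is positive.

Let $T$ be a torus of isometries whose Lie algebra $\mathfrak t$ contains $v$, for example the closure of the flow. We allow a complex vector $u=v+iw$ with $w\in\mathfrak t$. The squashed sphere of [1] corresponds to $u=\sum_i\omega_i\partial_{\theta_i}$ with $\omega_i=1+i\phi_i$.

Since ${\rm Re}\,\kappa(u)=1$, we can define

$$
\kappa_u=\frac{\kappa}{\kappa(u)},\qquad
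\Omega=\frac{d\kappa_u}{2\pi},\qquad
[\beta]=\frac1{2\pi}\int_M\kappa_u\wedge\beta,\qquad
V=[\Omega^2].
\tag{4}
$$

The bracket picks out the four-form part of $\beta$. We apply it to characteristic forms of equivariant bundles, computed with an invariant connection modified to $\nabla+\kappa_u(\mathcal L_u-\nabla_u)$. The curvature of this connection is annihilated by $\iota_u$. By Stokes' theorem, the resulting numbers do not depend on the connection or on the choice of an invariant one-form with $\kappa_u(u)=1$.

We write $p_1$ and ${\rm eu}$ for the Pontryagin and Euler forms of $H$. On the squashed sphere,

$$
V=\frac1{\omega_1\omega_2\omega_3},\qquad [p_1]=V\sum_i\omega_i^2,\qquad [{\rm eu}]=V\sum_{i<j}\omega_i\omega_j .
$$

### 2.2 Supersymmetry and one-loop determinants

We use cohomological variables [2, 3, 16]. The vector multiplet transforms as

$$
\delta A=\Psi,\qquad \delta\Psi=\iota_uF-iD\sigma,\qquad \delta\sigma=i\,\iota_u\Psi .
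\tag{5}
$$

It also contains a horizontal self-dual two-form fermion and its auxiliary partner.

Clifford multiplication by $v/|v|$ splits the spinor bundle into $S^+\oplus S^-$. We choose the labels so that $S^+\otimes S^+=\Lambda^0\oplus\Lambda^{2+}_H$ and $S^-\otimes S^+=\Lambda^1_H$. A hypermultiplet consists of a boson in $S^+$, a fermion in $S^-$, and their $\delta$-partners. Hypermultiplets require $M$ to be spin, or a gauge bundle that cancels the obstruction. Vector multiplets require no such condition.

Consider the saddle point with $A=0$ and constant $\sigma$. On a field of weight $\rho$,

$$
\delta^2=i(-i\mathcal L_u+x),\qquad x=-i\rho(\sigma).
$$

The Gaussian integrals give [2, 3, 16]

$$
Z_{\rm vec}=\left(\frac{\det_{\Lambda^0\oplus\Lambda^{2+}_H}\delta^2}{\det_{\Lambda^1_H}\delta^2}\right)^{1/2},
\qquad
Z_{\rm hyp}=\frac{\det_{S^-}\delta^2}{\det_{S^+}\delta^2}.
\tag{6}
$$

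The first expression includes the ghosts and the Vandermonde determinant.

In both ratios, modes are paired by an operator with the symbol of the horizontal Dirac operator

$$
\mathcal D_E:\ S^+\otimes E\to S^-\otimes E .
$$

Here $E$ is trivial for the hypermultiplet, and $E=S^+$ for the vector multiplet. A background gauge bundle is an additional tensor factor in $E$. We therefore treat an arbitrary equivariant $E$, and replace $T$ by a finite cover if necessary. Only the product $S\otimes E$ needs to exist globally.

## 3 Index of the horizontal Dirac operator

### 3.1 Definition of the index

We say that a mode has weight $\lambda\in\mathfrak t^*$ if $-i\mathcal L_X$ acts on it as $\lambda(X)$ for all $X\in\mathfrak t$. Let $m(\lambda)$ be the multiplicity of $\lambda$ in $\ker\mathcal D_E$ minus its multiplicity in the cokernel. The index is the formal series

$$
\mathcal I=\sum_\lambda m(\lambda)\,t^\lambda .
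\tag{7}
$$

The symbol of $\mathcal D_E$ is invertible on nonzero covectors that annihilate the $T$-orbits, so it is transversally elliptic. We use the following results of Atiyah [17] (see also [18]) and Kawasaki [19].

**(a)** The multiplicities $m(\lambda)$ are finite and invariant under homotopies of transversally elliptic symbols. The index is a sum of contributions from neighbourhoods of the set of transverse covectors where the symbol is not invertible. It is multiplicative in fibre bundles.

**(b)** Let a circle rotate $\mathbb C$, and let $q$ be the character of the coordinate. Shift the covector in the Dirac symbol by plus or minus the rotation field. The index is $\sum_{k\ge0}q^{k+1/2}$ for one sign and $-\sum_{k\le-1}q^{k+1/2}$ for the other.

**(c)** Suppose a circle acts locally freely on a closed manifold. The charge-$n$ part of the index is the Dirac index of the quotient orbifold twisted by $L^n$, where $L$ is the line bundle of charge-one functions. This index is a finite sum of integrals of characteristic forms over the fixed loci of elements $g$ of the circle. The term $g=1$ is $\int\hat A\,{\rm ch}(E)\,e^{nc_1(L)}$. Twisting by a line bundle $\mathcal L$ multiplies each integrand by $e^{c_1(\mathcal L)}$ and by the root of unity through which $g$ acts on $\mathcal L$.

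### 3.2 Localization to closed orbits

Let $M_1$ be the union of the one-dimensional $T$-orbits. If $T$ is the closure of the flow, this is the union of the closed orbits of $v$.

Since $T$ has no fixed points, each component $Y$ of $M_1$ is a component of the fixed set of a subtorus of codimension one. We denote the Lie algebra of this subtorus by $\mathfrak t_Y$. There are finitely many components, and each is a closed submanifold of dimension $2d+1$ with $d=0,1,2$.

We now choose an auxiliary vector $\xi\in\mathfrak t$ that generates a circle of period $2\pi$. We require

- $\kappa(\xi)>0$ everywhere;
- $\xi\notin\mathfrak t_p+\mathbb Rv$ for every $p\notin M_1$, where $\mathfrak t_p$ is the isotropy algebra.

The first condition defines an open cone containing $v$. The second removes finitely many proper subspaces. Hence $\xi$ exists. It acts locally freely, and it is parallel to $v$ exactly on $M_1$.

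Fix $Y$ and decompose $\mathfrak t=\mathbb R\xi\oplus\mathfrak t_Y$. Let $c\in\mathfrak t^*$ vanish on $\mathfrak t_Y$ and satisfy $c(\xi)=1$. Then $c(v)>0$. Near $Y$, the Killing vector $v-c(v)\xi$ vanishes only on $Y$, so it acts invertibly on the normal bundle.

This gives the normal bundle a complex structure for which the linear functions on the fibres have positive weights under $v-c(v)\xi$. These functions form a bundle

$$
\nu=\nu_1\oplus\dots\oplus\nu_{2-d}.
$$

The splitting into line bundles is needed only for $d=0$, where it follows because the isotropy group is abelian. Let $b_i$ be the weight of $\mathfrak t_Y$ on $\nu_i$, extended by $b_i(\xi)=0$. Then $b_i(v)>0$. The orientation of $H$ and the complex orientation of the normal bundle together orient $Y/S^1$. For $d=0$ this orientation is a sign.

The bundle $E|_Y$ splits into weight bundles $E_\gamma$ of $\mathfrak t_Y$. We list $Y$ once for each weight $\gamma$, and set $\gamma(\xi)=0$. For integers $n$ and $\mathbf k=(k_1,\dots,k_{2-d})$, define

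$$
\begin{aligned}
\mu_Y(n,\mathbf k)&=\text{Dirac index on }Y/S^1\text{ twisted by }E_\gamma\otimes L^n\otimes\bigotimes_i\nu_i^{\,k_i+1/2},\\
\lambda_Y(n,\mathbf k)&=nc+\sum_i\big(k_i+\tfrac12\big)b_i+\gamma .
\end{aligned}
\tag{8}
$$

The index then has two expansions:

$$
\mathcal I=\sum_Y\sum_{n\in\mathbb Z}\sum_{\mathbf k\ge0}\mu_Y\,t^{\lambda_Y}
=\sum_Y(-1)^{2-d}\sum_{n\in\mathbb Z}\sum_{\mathbf k\le-1}\mu_Y\,t^{\lambda_Y}.
\tag{9}
$$

To derive them, first move $v$ to $\xi$ along a straight line. The interpolating vectors have no zeros, so the chirality splitting varies continuously and the index is unchanged by (a).

Next let $v^\perp$ be the part of $v$ orthogonal to $\xi$, and shift the covector $p$ in the symbol to $p\pm v^\perp$. A covector that annihilates the $T$-orbits is orthogonal to $v^\perp$. The shifted symbol therefore squares to $|p|^2+|v^\perp|^2$, and it fails to be invertible only at $p=0$ over $M_1$.

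Near $Y$, the linearization of $v^\perp$ is the rotation generated by $v-c(v)\xi$. The shifted symbol is thus homotopic to the product of the horizontal Dirac symbol of $Y$ and one symbol of type (b) for each $\nu_i$. Applying (a), (b) and (c) with the two signs of the shift gives (9).

For isolated closed orbits, (9) is the localization formula reviewed in [8]. The two expansions can be combined to put it in closed form.

### 3.3 The index as a rational function

Let $\ell$ be a common multiple of the orders of all isotropy groups of the circle generated by $\xi$. By (c), $\mu_Y$ is a polynomial of total degree at most $d$ on each residue class of $(n,\mathbf k)$ modulo $\ell$. Explicitly:

- For $d=0$, it is the orientation sign times the dimension of the isotropy-invariant part of the fibre.
- For $d=1$, each line bundle summand $\mathcal L$ of the twisted positive spinor bundle contributes $1-g+\deg\mathcal L-\sum_i\beta_i/\alpha_i$. Here $g$ is the genus, $\alpha_i$ are the orders of the cone points, and $0\le\beta_i<\alpha_i$ are the isotropy weights. The contribution is zero if the generic isotropy group acts nontrivially.
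- For $d=2$, it is the index on the four-orbifold $M/S^1$.

Write $(n,\mathbf k)=\mathbf j+\ell\,\mathbf y$ with $\mathbf j\in\{0,\dots,\ell-1\}^{3-d}$. Newton's expansion of the polynomial reads

$$
\mu_Y(\mathbf j+\ell\mathbf y)=\sum_{|\mathbf r|\le d}e_Y(\mathbf j,\mathbf r)\prod_{i=0}^{2-d}\binom{y_i+r_i}{r_i}.
$$

Its coefficients, and the periods that appear in (2), are

$$
e_Y(\mathbf j,\mathbf r)=(\nabla^{\mathbf r}\mu_Y)(\mathbf j-\ell\mathbf 1),\qquad
a_0=\ell c,\qquad a_i=\ell b_i\quad(i\ge1).
\tag{10}
$$

Here $\nabla_i$ is the backward difference with step $\ell$ in the $i$-th variable, and $\mathbf 1=(1,\dots,1)$. The $e_Y$ are integers because they are differences of indices. The $a_i$ are weights of $T$ with $a_i(v)>0$.

We define

$$
h=\sum_Yh_Y,\qquad
h_Y=\sum_{\mathbf j}\sum_{|\mathbf r|\le d}
\frac{e_Y(\mathbf j,\mathbf r)\,t^{\lambda_Y(\mathbf j)}}{\prod_{i=0}^{2-d}(1-t^{a_i})^{r_i+1}} .
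\tag{11}
$$

Each term has $3-d+|\mathbf r|\le3$ factors in the denominator. Let $[\,\cdot\,]_+$ and $[\,\cdot\,]_-$ denote expansion in powers of $t^{a_i}$ and $t^{-a_i}$, respectively. We have

$$
\sum_{y\ge0}\binom{y+r}{r}q^y=\big[(1-q)^{-r-1}\big]_+,\qquad
\sum_{y\le-1}\binom{y+r}{r}q^y=-\big[(1-q)^{-r-1}\big]_- .
$$

Since $\lambda_Y(n,\mathbf k)(\xi)=n$, the two expansions in (9) agree for each $n$ separately. We use the first for $n\ge0$, which gives $[h_Y]_+$. We use the second for $n\le-1$, which gives $(-1)^{2-d}(-1)^{3-d}[h_Y]_-=-[h_Y]_-$. Therefore

$$
\mathcal I=[h]_+-[h]_- .
\tag{12}
$$

The function $h$ takes the place of the Hilbert series of a Sasaki cone [9, 20]. Its decomposition (11) is analogous to Brion's decomposition of a polytope into vertex cones [21]. Neither a cone nor a polytope is needed to define it.

### 3.4 Poles

The poles of $h_Y$ at $t^{\ell b_i}=1$ cancel in the sum. To see this, let

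$$
\Pi=\prod_Y(1-t^{\ell c_Y})^3 .
$$

Multiplication by $\Pi$ removes every denominator of nonzero $\xi$-charge from (11). Hence $\Pi[h]_+$ contains only finitely many $\xi$-charges.

On the other hand, $[h]_+$ is the part of $\mathcal I$ with $n\ge0$. Each of its charge sectors is a Laurent polynomial, because it is the index of an elliptic operator on the compact orbifold $M/S^1$. It follows that $\Pi h$ is a Laurent polynomial.

Adding a Laurent polynomial to $h$ does not change (12). A rational function on the complexified torus without poles is a Laurent polynomial. We may therefore replace $h$ by any rational function with the same principal parts, and this often shortens (2) considerably.

For an isolated orbit the principal part is simple. Let $z$ be the character by which $T$ acts on the orbit, oriented along the flow. Let $q_1,q_2$ be the characters of complex normal coordinates compatible with the orientation of $H$. At fixed $\mathbf k$, the sum over $n\ge0$ is a geometric series in $z$. Summing over $\mathbf k$ and over the weights of $E$ then gives

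$$
h_Y\sim\frac1{1-z}\,\frac{\sum y}{(1-q_1)(1-q_2)}\qquad\text{along }z=1,
\tag{13}
$$

where $y$ runs over the characters of $E\otimes(q_1q_2)^{1/2}$. For the vector multiplet, $\sum y=1+q_1q_2$.

## 4 Partition function from the index

### 4.1 One-loop determinant

From now on, weights in the arguments of functions are evaluated on $u$. We define the superdeterminant by zeta regularization of

$$
D(x)=\prod_{\lambda(\xi)\ge0}(x+\lambda)^{m(\lambda)}\prod_{\lambda(\xi)<0}(-x-\lambda)^{m(\lambda)} .
\tag{14}
$$

This is the prescription that produces $S_3$ on the sphere.

By (11) and (12), ${\rm Re}\,\lambda$ tends to $+\infty$ in the first product and to $-\infty$ in the second. A different choice of $\xi$ therefore moves only finitely many factors from one product to the other, and changes $D$ at most by a sign.

The zeta functions of the two products are linear in $m$. By (12), they are finite integer combinations of Barnes zeta functions. A term $t^\lambda/\prod_{i=1}^r(1-t^{a_i})$ of $h$ contributes

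$$
\Gamma_r(x+\lambda|\mathbf a)^{-1}\;\Gamma_r(a_{\rm tot}-x-\lambda|\mathbf a)^{(-1)^r}=S_r(x+\lambda|\mathbf a).
$$

The first factor comes from $[\,\cdot\,]_+$ and the second from $-[\,\cdot\,]_-$. Multiplying over the terms of (11) proves (2).

The vector and hypermultiplet symbols are real and quaternionic, respectively. In both cases $m(-\lambda)=m(\lambda)$, so $D(-x)=\pm D(x)$. A pair of roots $\pm\alpha$ therefore contributes $D_{\rm vec}(-i\alpha(\sigma))$ to (6), up to a constant phase. A weight $\rho$ contributes $D_{\rm hyp}(-i\rho(\sigma))^{-1}$. This gives the one-loop factor in (1). Masses are included by shifting $\rho(\sigma)$.

### 4.2 Factorization

Let $h(s)$ be the function obtained from $h$ by setting $t^\lambda=e^{-s\lambda(u)}$. We apply the integral representation (A.2) to each factor of (2). For fixed ${\rm Re}\,x$ and large ${\rm Im}\,x$,

$$
\log D(x)=\pi iP(x)+\int_{\mathcal C}\frac{ds}{s}\,e^{-sx}h(s),\qquad
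P(x)=\mathop{\rm Res}_{s=0}\frac{e^{-sx}h(s)}{s}.
\tag{15}
$$

The contour $\mathcal C$ lies in the lower half plane and surrounds all poles there counterclockwise. The integral is exponentially small as ${\rm Im}\,x\to+\infty$.

By §3.4, $h(s)$ is an exponential polynomial divided by $\Pi$. The moduli of the zeros of $\Pi$ form finitely many arithmetic progressions. We can therefore choose arcs of radius tending to infinity that stay a fixed distance from these zeros. On the arcs $|h(s)|\le Ae^{A|s|}$ for some constant $A$, so their contribution tends to zero once ${\rm Im}\,x$ is large. The integral is thus $2\pi i$ times the sum of the residues, for every $u$.

Now assume that no ratio $b_{Y,i}/c_{Y'}$ is real. This condition is open and dense, because $b_{Y,i}$ and $c_{Y'}$ are linearly independent. It is empty if $\dim T=1$.

Under this assumption, $h_Y$ can be singular at a zero of $\Pi$ in the lower half plane only through its factors $1-e^{-s\ell c_Y}$. The residues then separate, and we obtain (3) with

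$$
\log B_Y(x)=2\pi i\sum_{m\ge1}\ \mathop{\rm Res}_{s=-2\pi im/(\ell c)}\frac{e^{-sx}h_Y(s)}{s}.
\tag{16}
$$

Each series converges absolutely for large ${\rm Im}\,x$, since $|1-e^{2\pi imb_i/c}|$ is bounded below.

To evaluate the residues, decompose

$$
\mu_Y(n,\mathbf k)=\sum_{m\ {\rm mod}\ \ell}e^{-2\pi imn/\ell}\,p_m(n,\mathbf k),
$$

where $p_m$ is a polynomial in $n$. Put $\tau=sc$ and $\tau_m=-2\pi im/\ell$. The principal part of $\sum_{n\ge0}n^je^{n(\tau_m-\tau)}$ at $\tau_m$ is $j!/(\tau-\tau_m)^{j+1}$. Hence

$$
\log B_Y(x)=2\pi i\sum_{m\ge1}\sum_{\mathbf k\ge0}
p_m(\partial_\tau,\mathbf k)\,
\frac{e^{-\tau(x+\lambda_Y(0,\mathbf k))/c}}{\tau}\bigg|_{\tau=\tau_m}.
\tag{17}
$$

The sum over $\mathbf k$ converges when ${\rm Im}(b_i/c)>0$. Otherwise it is continued as a rational function of $e^{-\tau b_i/c}$.

Two known cases are contained in this formula. For an isolated orbit, let $\omega,\epsilon_i,\eta$ be the weights of $z,q_i,y$ in (13). For ${\rm Im}(\epsilon_i/\omega)>0$,

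$$
B_Y=\prod_\eta\prod_{k_1,k_2\ge0}\Big(1-e^{2\pi i(x+\eta+k_1\epsilon_1+k_2\epsilon_2)/\omega}\Big).
\tag{18}
$$

This is the perturbative Nekrasov factor of [4, 7].

For a principal circle bundle with $\ell=c=1$, put $X=e^{2\pi ix}$. Then

$$
\log B_Y=-\mu(-x)\,{\rm Li}_1(X)+\frac{i\mu'(-x)}{2\pi}\,{\rm Li}_2(X)+\frac{\mu''}{4\pi^2}\,{\rm Li}_3(X),
\tag{19}
$$

which is the polylogarithmic form associated with the fibering operator [12].

For $\ell>1$, the terms of (17) with $m\not\equiv0\pmod\ell$ give the corrections from exceptional fibres. For $d=1$, (17) gives the block of a Seifert three-manifold of closed orbits.

### 4.3 Classical action, asymptotics and zero modes

**The polynomial.** The nonconstant part of $P$ is fixed by characteristic numbers:

$$
P'(x)=-\big[\hat A(H)\,{\rm ch}(E)\,e^{-x\Omega}\big].
\tag{20}
$$

To show this, hold $h$ and $\kappa$ fixed and vary $u$. Let $U\subset\mathfrak t$ be the open convex cone on which $\kappa$ and all $b_{Y,i}$ are positive.

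First let $u\in U$ generate a circle of period $2\pi$. Up to finitely many exponentials, $h(s)$ equals $\sum_{n\ge0}m_ne^{-sn}$, where $m_n$ is the charge-$n$ index for this circle. By (c), the identity element contributes $[\hat A\,{\rm ch}(E)e^{n\Omega}]$ to $m_n$. Every other element contributes a polynomial times $\zeta^n$ with $\zeta\ne1$, which produces no pole at $s=0$. Hence

$$
h(s)=\sum_{j=0}^2\frac{[\Omega^j\hat A\,{\rm ch}(E)]}{s^{j+1}}+O(1),
$$

and (20) follows for this $u$.

The relation is unchanged by rescaling $u$, and multiples of such vectors are dense in $U$. Both sides of (20) are holomorphic on $U+i\mathfrak t$. The relation therefore holds on the whole of this tube.

We have $\hat A=1-p_1/24$ and ${\rm ch}(S^+)=2+(p_1+2\,{\rm eu})/4$. For real $u$, $P(0)$ is real and $D(\bar x)=\overline{D(x)}$. Equations (15) and (20) then give, as $|y|\to\infty$,

$$
\begin{aligned}
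\log|D_{\rm hyp}(iy)|&=-\frac{\pi V}{6}|y|^3-\frac{\pi[p_1]}{24}|y|+o(1),\\
\log|D_{\rm vec}(iy)|&=-\frac{\pi V}{3}|y|^3+\pi\Big(\frac{[p_1]}6+\frac{[{\rm eu}]}2\Big)|y|+o(1).
\end{aligned}
\tag{21}
$$

**The classical action.** We follow the construction of [2]. By (5), the connection $\mathcal A=A+i\sigma\kappa_u$ satisfies

$$
\delta\mathcal A=\Psi_H\equiv\Psi-\kappa_u\iota_u\Psi,\qquad \delta\Psi_H=\iota_uF_{\mathcal A}.
$$

The supersymmetric Chern–Simons action is the Chern–Simons form of $\mathcal A$ plus a term $\kappa_u\wedge\Psi_H\wedge\Psi_H\wedge F_{\mathcal A}$. Its invariance uses only these two relations, the invariance of $\kappa_u$, and the vanishing of five-forms annihilated by $\iota_u$. No contact condition is needed.

The lower-order terms of $\mathcal F$ arise from the same action by freezing a multiplet at a constant scalar. Setting $A=0$ in $\frac i6\mathcal F_{\alpha\beta\gamma}\int\mathcal A^\alpha\wedge F_{\mathcal A}^\beta\wedge F_{\mathcal A}^\gamma$ gives

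$$
S_0=\mathcal F(\sigma)\int_M\kappa_u\wedge d\kappa_u\wedge d\kappa_u=(2\pi)^3V\mathcal F(\sigma).
\tag{22}
$$

The same number $V$ appears in (21) and (22). Asymptotically, the one-loop factor therefore adds

$$
\frac1{48\pi^2}\Big(\sum_{\alpha\in{\rm root}}|\alpha(\sigma)|^3-\sum_{\rho\in R}|\rho(\sigma)|^3\Big)
$$

to $\mathcal F$. For $\mathcal F=k\sigma^3/24\pi^2$, a hypermultiplet of unit charge shifts $k$ by $\mp1/2$ on every background with $V\neq0$. This is the relation used in [1] to normalize the classical action for general squashing.

**Zero modes.** We call a background *rigid* if, at $u=v$,

- $b_1(M)=0$;
- $V>0$;
- $D_{\rm vec}$ has a zero of order exactly two at $x=0$.

On a rigid background, $\sigma$ is the only zero mode of the vector multiplet. To see this, let $\mathsf H^i$ be the cohomology of the complex $\Lambda^0\to\Lambda^1_H\to\Lambda^{2+}_H$ of $v$-invariant forms. The order of the zero is $1-\dim\mathsf H^1+\dim\mathsf H^2$.

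For an invariant horizontal one-form $a$, Stokes' theorem gives

$$
\int\kappa\wedge da\wedge da=\int\kappa\wedge d\kappa\wedge da=0 .
$$

Thus $d^+a=0$ implies $da=0$. Since $b_1(M)=0$, we get $\mathsf H^1=0$ and $\dim\mathsf H^2=1$.

Moreover, $d\kappa-da$ cannot be anti-self-dual, because $\int\kappa\wedge(d\kappa-da)^2=(2\pi)^3V>0$. So $(d\kappa)^+$ spans $\mathsf H^2$.

Up to gauge transformations, a fluctuation with $\iota_vF=0$ has the form $\varphi\kappa+a$ with $\varphi$ constant. The linearized equation $\varphi(d\kappa)^++d^+a=0$ then has only pure gauge solutions and no cokernel, as claimed.

With the normalization of the Cartan modes used in [1], the constant in (1) is, up to a phase,

$$
C=\frac1{|W|}\left(\frac1{2\pi}\Big(\lim_{x\to0}\frac{D_{\rm vec}(x)}{x^2}\Big)^{1/2}\right)^{{\rm rank}\,G}.
\tag{23}
$$

On a non-rigid background, (2) still gives the determinant, but any additional zero modes must be integrated separately.

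### 4.4 Squashed $S^5$

The three cases considered in [1] test all three values of $d$. Let $t_i$ be the characters of the coordinates on $\mathbb C^3$, and take $\xi=\sum_i\partial_{\theta_i}$. We first choose $E=K_H^{-1/2}$, where $K_H$ is the transverse canonical bundle. Then $\mathcal D_E$ is the Dolbeault operator and $\ell=1$.

If $t_1=t_2=t_3=t$, then $Y=S^5$ and $\mu_Y(n)=\binom{n+2}2$. Hence $h=(1-t)^{-3}$.

If $t_1=t_2=t$ and $t_3=qt$, the closed orbits form an $S^3$ and a circle. On the $S^3$ we have $\mu_Y(n,k)=n-k+1$. Adding the circle gives

$$
h=\frac1{(1-t)^2(1-q)}-\frac q{(1-t)(1-q)^2}+\frac{q^2}{(1-qt)(1-q)^2}=\frac1{(1-t)^2(1-qt)} .
$$

For generic squashing there are three circles, and

$$
h=\sum_i\frac1{(1-t_i)\prod_{j\ne i}(1-t_j/t_i)}=\frac1{\prod_i(1-t_i)} .
$$

In each case the spurious poles cancel, as required by §3.4.

The bundle $K_H$ has a nowhere vanishing section of character $t_1t_2t_3$. The hypermultiplet and vector multiplet indices are therefore obtained by multiplying by $(t_1t_2t_3)^{1/2}$ and $1+t_1t_2t_3$. Up to signs,

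$$
D_{\rm hyp}(x)=S_3\big(x+\tfrac12\omega_{\rm tot}\big|\boldsymbol\omega\big),\qquad
D_{\rm vec}(x)=S_3(x|\boldsymbol\omega)\,S_3(-x|\boldsymbol\omega).
$$

With (22) and (23), equation (1) becomes the result of [1].

### 4.5 The Wu manifold

The manifold $M=SU(3)/SO(3)$ is not spin$^c$. It therefore has no almost contact structure and lies outside the classes listed in the Introduction. Vector multiplets are nevertheless defined on it.

Let $T$ be the maximal torus of $SU(3)$, with characters satisfying $t_1t_2t_3=1$. A traceless anti-Hermitian matrix is conjugate into $\mathfrak{so}(3)$ exactly when its determinant vanishes. We can therefore take

$$
u=i\,{\rm diag}(\omega_1,\omega_2,-\omega_1-\omega_2),\qquad{\rm Re}\,\omega_i>0 .
$$

The one-dimensional isotropy groups are the three circles $\{t_i=1\}$. All homomorphisms $U(1)\to SO(3)$ with weights $(1,0,-1)$ are conjugate, so the centralizer $T$ acts transitively on the fixed set of each circle. There are thus three isolated orbits $Y_i$, with $z=t_1$, $t_2$ and $t_1t_2$.

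The isotropy representation of $SO(3)$ has spin two. Hence $(q_1,q_2)=(q,q^{\pm2})$, where $q$ is the basic character of the isotropy circle and the sign depends on the transverse orientation. The coefficient in (13) is

$$
\frac{1+q^3}{(1-q)(1-q^2)}=1+\frac q{(1-q)^2}
\qquad\text{or}\qquad
\frac{1+q^{-1}}{(1-q)(1-q^{-2})}=-\frac q{(1-q)^2}.
$$

Cyclic permutation matrices lie in $SU(3)$, so they permute the $Y_i$ and preserve the orientation of $M$. The flow increases $\arg t_i$ on $Y_1$ and $Y_2$ and decreases it on $Y_3$. Therefore $Y_1$ and $Y_2$ are of one type and $Y_3$ is of the other. We orient $M$ so that $Y_1$ is of the first type.

The function

$$
h=\frac1{1-t_1}+\frac1{1-t_2}+\frac{t_1t_2}{(1-t_1)(1-t_2)(1-t_1t_2)}
$$

has exactly these three principal parts and no other poles. By §3.4, up to a sign,

$$
D_{\rm vec}(x)=4\sin\frac{\pi x}{\omega_1}\,\sin\frac{\pi x}{\omega_2}\;
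S_3(x+\omega_1+\omega_2\,|\,\omega_1,\omega_2,\omega_1+\omega_2).
\tag{24}
$$

The leading pole $h(s)\sim2V/s^3$ gives

$$
V=\frac1{2\omega_1\omega_2(\omega_1+\omega_2)} .
$$

Since $M$ is simply connected and (24) has a double zero at $x=0$, the background is rigid. Equations (1), (23) and (24) give the perturbative partition function of any theory of vector multiplets on it.

### 4.6 Large $N$ limit

Consider the $USp(2N)$ theory with one antisymmetric and $N_f<8$ fundamental hypermultiplets, at $\mathcal F=0$. Let $u$ be real and let $M$ be spin and rigid. We assume that $D_{\rm hyp}(0)$ is finite and nonzero and that

$$
K\equiv[p_1+2\,{\rm eu}]>0 .
$$

For a transversely holomorphic flow, $K=[c_1^2]$. We show that

$$
\log|Z_{\rm pert}|=\frac{\sqrt2\,\pi}{15}\,\frac{K^{3/2}}{V^{1/2}}\,\frac{N^{5/2}}{\sqrt{8-N_f}}+O(N^2).
\tag{25}
$$

The eigenvalue configuration used below is that of Jafferis and Pufu [22].

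On the imaginary axis both determinants are real and even. They have no zeros or poles there, except for the double zero of $D_{\rm vec}$ at the origin. The integrand of (1) therefore has constant sign. The estimates (21) hold for all real $y$ with error $O(1)$, once $2\log\min(1,|y|)$ is added to the second line.

We integrate over the chamber $0\le\sigma_1\le\dots\le\sigma_N$. For each root $e_j\pm e_i$, the cubic term cancels against two antisymmetric weights, leaving $\frac{\pi K}4(\sigma_j\pm\sigma_i)$. The modulus of the integrand is then

$$
\exp\Big(\sum_i(A_i\sigma_i-B\sigma_i^3)+\mathcal R+O(N^2)\Big),
$$

uniformly in $\sigma$, with

$$
A_i=\frac{\pi K}2\,i+O(1),\qquad B=\frac{\pi V(8-N_f)}3,\qquad
\mathcal R=2\sum_{\alpha>0}\log\min(1,\alpha(\sigma))\le0 .
$$

For an upper bound, we drop $\mathcal R$ and the ordering. The integral factorizes, and the logarithm of the $i$-th factor is at most

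$$
\frac23\Big(\frac{\pi Ki}2\Big)^{3/2}(3B)^{-1/2}+O(\sqrt N).
$$

For a lower bound, we restrict $\sigma_i$ to an interval of length $\varepsilon/\sqrt N$ starting at $(\pi Ki/6B)^{1/2}$. For small fixed $\varepsilon$, this ensures $\sigma_j-\sigma_i\ge\varepsilon(j-i)/\sqrt N$ for $i<j$. Only $O(N^{3/2})$ roots then have $\alpha(\sigma)<1$, so $\mathcal R=O(N^{3/2}\log N)$. On these intervals, $A_i\sigma_i-B\sigma_i^3$ has the value displayed above, up to $O(\sqrt N)$. The volume of the region and the constant $C$ contribute $O(N\log N)$. Summing over $i$ proves (25).

On the squashed sphere, $K^{3/2}V^{-1/2}=\omega_{\rm tot}^3/\omega_1\omega_2\omega_3$, which reproduces [22, 23].

A simply connected Sasaki–Einstein manifold satisfies our assumptions by the transverse Bochner and Lichnerowicz vanishing theorems. For its canonical Reeb vector, $K=9V$ and $V={\rm vol}(M)/\pi^3$. Thus the proportionality to the volume, found for toric manifolds in [6, 24], holds without toric symmetry. On a general background the answer depends on $K$ and $V$ separately.

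## 5 Discussion

We have evaluated the one-loop determinants of 5d $\mathcal N=1$ gauge theories on every closed oriented five-manifold with a nowhere vanishing Killing vector. The unpaired modes are encoded in a single rational function, whose principal parts are determined by the closed orbits. Each of its terms has at most three factors in the denominator, which is why triple sine functions always suffice.

The metric enters only through the isometric action. This agrees with the local $Q$-exactness of background deformations found in [14], and (2) identifies the global data that remain at one loop. In particular, for real $u$ the determinant equals one if the flow has no closed orbit.

Several problems are left open. The full partition function should include instantons and a sum over flat connections and fluxes. For isolated orbits, (18) suggests inserting Nekrasov partition functions as in [4, 5, 7]. We do not know the non-perturbative completion of the other blocks (17). We have also not treated complex backgrounds on which the chirality condition changes from point to point, such as that of the superconformal index on $S^4\times S^1$. Finally, (25) concerns the trivial connection only. It would be interesting to determine when this sector dominates and to compare it with Romans supergravity.

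## A Appendix: multiple sine functions

For periods with ${\rm Re}\,a_i>0$, let $a_{\rm tot}=\sum_ia_i$. We use the definitions [25]

$$
\Gamma_r(z|\mathbf a)=\exp\Big(\partial_\epsilon\sum_{\mathbf n\ge0}(z+\mathbf n\cdot\mathbf a)^{-\epsilon}\Big|_{\epsilon=0}\Big),\qquad
S_r(z|\mathbf a)=\Gamma_r(z|\mathbf a)^{-1}\,\Gamma_r(a_{\rm tot}-z|\mathbf a)^{(-1)^r}.
\tag{A.1}
$$

They imply

$$
S_1(z|a)=2\sin\frac{\pi z}a,\qquad
S_3(a_{\rm tot}-z|\mathbf a)=S_3(z|\mathbf a),\qquad
S_{r}(z|\mathbf a)=\frac{S_{r+1}(z|\mathbf a,a')}{S_{r+1}(z+a'|\mathbf a,a')} .
$$

Put $f(s)=e^{-sz}/\big(s\prod_i(1-e^{-sa_i})\big)$. Narukawa's integral representation [26], after reversing the sign of the integration variable, reads

$$
S_r(z|\mathbf a)=\exp\Big(\pi i\mathop{\rm Res}_{s=0}f(s)+\int_{\mathcal C}f(s)\,ds\Big).
\tag{A.2}
$$

It holds for $0<{\rm Re}\,z<{\rm Re}\,a_{\rm tot}$. The contour runs along the real axis from $+\infty$ to $-\infty$ and passes below the origin.

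Suppose in addition that ${\rm Im}\,z>\max(0,{\rm Im}\,a_{\rm tot})$. The ends of the contour can then be rotated to $\arg s=-\theta$ and $\arg s=-\pi+\theta$, for any $0<\theta<\frac\pi2-\max_i|\arg a_i|$, without crossing poles.

The rotated integral converges in a sector of the $z$-plane that contains, for each ${\rm Re}\,z$, all points with ${\rm Im}\,z$ sufficiently large. By analytic continuation, (A.2) holds throughout this sector. Since ${\rm Im}\,s$ is bounded away from zero on the rotated contour, the integral decays exponentially as ${\rm Im}\,z\to+\infty$. One contour serves for all the finitely many factors of (2), which gives (15).
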